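\documentclass[twocolumn,amsmath,amssymb,aps,nofootinbib]{revtex4-1}

\begin{document}

\title{Universal Fermion-Mediated Interactions Across an Efimov Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Fermi sea transmits forces between particles placed in it. The exchange of particle-hole pairs gives the Ruderman-Kittel-Kasuya-Yosida (RKKY) interaction \cite{Ruderman}, which has been measured in a Bose-Einstein condensate (BEC) immersed in a Fermi gas \cite{DeSalvo}. A single resonant fermion can also bind two bosons into an Efimov trimer \cite{Efimov}. Experiments now explore how these two effects meet \cite{Cai}. Here we solve this crossover to leading order in the dilute limit, for any mass ratio. Near an Efimov resonance, virtual trimer-hole pairs mediate a second interaction of the same order as the RKKY term. The dimensionless strength $\xi$ of the mediated interaction, equal to 1 in weak-coupling theory, becomes a universal function of one detuning, which we obtain analytically. It has a logarithmic peak at a Fermi edge displaced from the vacuum resonance, and it can change sign. For the Li-Cs mass ratio without inelastic loss, $\xi$ rises to $5.7$ before trimers become energetically allowed, and falls to $-1.9$ at the vacuum resonance, where the fermions mediate repulsion.
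\end{abstract}

\maketitle

Mixtures of ultracold atoms allow one species to set the interactions of another. Forces mediated by a degenerate Fermi gas have been detected through the size of a condensate \cite{DeSalvo}, its spin dynamics \cite{Edri} and its sound velocity \cite{Patel}, and through the spectra of polarons \cite{Baroni}.

For a BEC in a much larger Fermi gas, these forces change the boson-boson coupling $g_{BB}=4\pi a_{BB}/m_B$ into
\begin{equation}
g_{\rm eff}=g_{BB}-\xi\,\frac32\frac{n_F}{E_F}\,g_{BF}^2 .
\label{geff}
\end{equation}
Here $\hbar=1$, $g_{BF}=2\pi a/m_r$, $a$ is the interspecies scattering length, and $m_r$ is the reduced mass of a boson (mass $m_B$) and a fermion (mass $m_F$). The Fermi gas has density $n_F$, wavevector $k_F$ and Fermi energy $E_F$. Second-order theory gives $\xi=1$ \cite{Tsurumi,Santamore}, so the mediated interaction is attractive for either sign of $a$. DeSalvo \textit{et al.} measured $\xi=1.7(6)$ in a $^6$Li-$^{133}$Cs mixture \cite{DeSalvo}. Perturbative corrections to the equation of state \cite{Viverit} change $\xi$ only by terms that vanish with $k_F|a|$.

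Perturbation theory misses the Efimov trimers, which cross the three-atom threshold at negative scattering lengths $a_-$ \cite{Braaten,Helfrich}. Cai \textit{et al.} recently found a fermion-mediated resonance of a Cs BEC at weaker attraction than $a_-$ \cite{Cai}. Existing theories of strong coupling rely on approximations. Ladder resummations include repeated two-body scattering but no trimer \cite{Shen}. Studies of trimers on an inert Fermi sea omit particle-hole exchange \cite{MacNeill,Nygaard}. Born-Oppenheimer treatments \cite{Nishida,Sun,Enss,Yang}, supported by Monte Carlo results for static impurities \cite{Pessoa}, contain both effects. They assume, however, that the Fermi sea follows the bosons adiabatically, which fails at low density.

In this work, we determine $\xi$ across an Efimov resonance by a controlled expansion. We consider zero-range interspecies interactions with $a$ near $a_-$, a weak direct interaction $|a_{BB}|\lesssim k_Fa^2$, and zero temperature. We define $g_{\rm eff}/2$ as the coefficient of $n_B^2$ in the grand potential density at small boson density $n_B$ and fixed $E_F$, with no trimers initially present. The masses enter through
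\begin{equation}
\sin\phi=\frac{m_B}{m_B+m_F},\qquad r=\frac{2m_B}{2m_B+m_F}.
\end{equation}
Our main result is that, as $k_F|a|\to0$ at fixed mass ratio and fixed $\epsilon\ne0,1$,
\begin{align}
\xi&=1+\beta L(\epsilon)+O(k_F|a|),\label{main}\\
L(\epsilon)&=\int_0^1\frac{y^2\,dy}{\epsilon-y^2-i0},\label{Ldef}\\
\epsilon&=\frac{E_T}{rE_F}=-\frac{\gamma}{(k_Fa)^2}\left[\ln\frac{a}{a_-}+\frac{i\eta}{s_0}\right].\label{eps}
\end{align}
Here $E_T$ is the energy of a trimer at rest in vacuum, and $\eta$ is the usual inelasticity parameter for decay into deep dimers. Both $a_-$ and $\eta$ can be measured in a thermal gas. The Efimov exponent $s_0>0$ solves $\lambda(is_0)=0$, where
\begin{equation}
\lambda(s)=1-\frac{2\sin(\phi s)}{s\sin2\phi\,\cos(\pi s/2)}.
\label{lambda}
\end{equation}
The two remaining constants depend only on the mass ratio:
\begin{align}
\beta&=\frac{8(1+\sin\phi)(\phi-\sin\phi\cos\phi)}{J\sin^2\phi},\label{beta}\\
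\gamma&=\frac{(1+\sin\phi)\,s_0\tanh\pi s_0}{J\sin^2\phi}.\label{gamma}
\end{align}
They contain one elementary integral, $J=\int_0^\infty \nu(t)W(t)\,dt$, with
\begin{align}
\nu(t)&=1+\frac{\sinh\phi t}{\sin\phi\,\sinh(\pi t/2)},\label{nu}\\
W(t)&=\frac{\lambda(it)\sinh^2\pi s_0}{\sinh^2\pi t-\sinh^2\pi s_0}.\label{W}
\end{align}
For Li-Cs, $\beta\approx2.92$ and $\gamma\approx0.73$. For $^{40}$K-$^{87}$Rb, $\beta\approx16$ and $\gamma\approx4.8$ (see Methods).

The origin of the new term is simple. Two condensate atoms can merge with a fermion of momentum $k$ into a trimer of the same momentum, leaving a hole in the Fermi sea. This costs the energy $E_T-rk^2/2m_F$. The amplitude $w$ for merging has the dimensions of a two-body coupling, and $|a|$ is the only length available, so $w\sim g_{BF}$. Usually the energy cost is of order $1/m_ra^2$, and the process is negligible. Near resonance the cost drops to order $E_F$. Trimer-hole pairs then contribute $w^2n_F/E_F$, which is as large as the RKKY term however dilute the gas is.

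Without inelastic loss, Eq.~(\ref{Ldef}) gives
\begin{equation}
L+1=\begin{cases}
\sqrt\epsilon\,{\rm artanh}(1/\sqrt\epsilon), & \epsilon>1,\\[2pt]
\sqrt\epsilon\,({\rm artanh}\sqrt\epsilon+i\pi/2), & 0<\epsilon<1,\\[2pt]
\sqrt{|\epsilon|}\,\arctan(1/\sqrt{|\epsilon|}), & \epsilon<0.
\end{cases}
\end{equation}
As the attraction increases, $\epsilon$ decreases and the mixture passes through three regimes.

For $\epsilon>1$ the trimer is virtual and strengthens the mediated attraction. The state without trimers is stable against their formation down to $E_T=E_F$, or $\epsilon=1/r$. At that point $\xi\approx5.7$ for Li-Cs, so a condensate needs nearly six times more direct repulsion to avoid collapse than RKKY theory predicts.

At $\epsilon=1$ the fermions at the Fermi surface become resonant, and ${\rm Re}\,\xi$ has a logarithmic peak. For $0<\epsilon<1$ real trimers are produced, and the condensate decays as $\dot n_B=2n_B^2\,{\rm Im}\,g_{\rm eff}$, with ${\rm Im}\,\xi=\pi\beta\sqrt\epsilon/2$. The loss spectrum thus has a sharp edge at its maximum. The edge lies at a scattering length $a_{\rm res}$ given by
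\begin{equation}
\ln(a_-/a_{\rm res})=(k_Fa_-)^2/\gamma ,
\end{equation}
on the weakly attractive side of the vacuum resonance.

For $\epsilon<0$ the trimer lies below the collision energy of every fermion, and its contribution is repulsive. At $\epsilon\to0$ we find
\begin{equation}
\xi\to1-\beta ,
\end{equation}
which is $-1.9$ for Li-Cs. For this mass ratio the net mediated interaction is repulsive over $-0.45\lesssim\epsilon\lesssim0.52$. On the negative part of this interval $\xi$ is real at leading order, so the Fermi gas can support a metastable condensate with $a_{BB}<0$.

Equation~(\ref{main}) also shows how the Born-Oppenheimer picture ends at low density. That approximation gives a pole in the boson scattering length which survives as $n_F\to0$ \cite{Cai}. In the dilute limit the singularity is instead a branch cut, whose integrated weight is proportional to $n_F$. The two descriptions are complementary: for heavy bosons, ours requires $k_F|a|\ll\sqrt{m_F/m_B}$.

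Several ingredients come from earlier work. Levinsen, Parish and Bruun showed that a single impurity in a BEC hybridizes with an Efimov trimer, with a coupling of order $a_-$ divided by the mass \cite{Levinsen}. Related hybridization has been studied experimentally \cite{Robens}. We treat the near-threshold trimer as an elementary field, as in Ref.~\cite{Son}. The zero-energy three-body problem was solved in Refs.~\cite{Helfrich,Mora}, and the threshold slope and width for identical bosons were recently analyzed in Ref.~\cite{Threshold}. To our knowledge, the leading-order trimer contribution to the mediated interaction and its coefficient, Eqs.~(\ref{main})--(\ref{gamma}), are new.

The result has a definite range of validity. It rests on the standard power counting of dilute gases, and assumes that no four-body resonance coincides with $a_-$. The three regimes are resolved only if $\eta\lesssim s_0(k_Fa)^2/\gamma$, which is demanding. For larger $\eta$, Eq.~(\ref{main}) still holds, but the trimer term shrinks to order $(k_Fa)^2/\eta$. The measurement of Ref.~\cite{DeSalvo} was made far from any Efimov resonance, where we recover $\xi=1$, so we do not explain its larger central value. In Ref.~\cite{Cai}, $k_F|a|$ is not small and $|g_{BF}|n_B$ exceeds $E_F$. The observed resonance is displaced in the direction we find, but a quantitative comparison lies outside our expansion.

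A test therefore calls for a dilute mixture with a long-lived trimer. There, sound or loss measurements at different fermion densities should follow the single curve $L(\epsilon)$ with no adjustable parameter. Such a mixture would allow both the size and the sign of a fermion-mediated interaction to be tuned while the two-body couplings stay almost constant.

\section*{Methods}

\subsection*{Three-Body Problem at Threshold}

We first obtain $w$ and $E_T$ in vacuum, with $a_{BB}=0$ and $\eta=0$. In the center-of-mass frame, let the bosons have momenta $\mathbf p$ and $\mathbf q$. The kinetic energy of the three atoms is
\[
K=\frac{p^2+q^2+2\sin\phi\;\mathbf p\cdot\mathbf q}{2m_r}.
\]
For zero-range interactions the wave function is $\Psi=[f(p)+f(q)]/(K-E)$. With $\int_q=\int d^3q/(2\pi)^3$, the amplitude $f$ obeys the Skorniakov--Ter-Martirosian equation $Af=0$, where \cite{Helfrich}
\begin{multline}
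Af(p)=\frac{m_r}{2\pi}\left[\frac1a-\sqrt{p^2\cos^2\phi-2m_rE}\right]f(p)\\
+\int_q\frac{f(q)}{K-E}.
\label{STM}
\end{multline}

We use the following standard facts \cite{Braaten,Helfrich}. At large $p$, an $s$-wave solution behaves as
\begin{equation}
f(p)\propto p^{-2}\left[\sin(s_0\ln p+\theta)+O(p^{-\delta})\right]
\label{asym}
\end{equation}
for some $0<\delta<1$. The phase $\theta$ is the three-body parameter, and $A$ is symmetric on functions with the same $\theta$. At $a=a_-$ there is a real solution with $E=0$ that is finite and continuous at $p=0$. This is the threshold trimer.

Set $\ell=|a_-|\cos\phi$ and $x=p\ell$, and regard $f$ as a function of $x$. After the angular integration, Eq.~(\ref{STM}) at $E=0$ reads
\begin{multline}
(1+x)f(x)=\frac{1}{\pi x\sin2\phi}\int_0^\infty dy\,y f(y)\\
\times\ln\frac{x^2+y^2+2xy\sin\phi}{x^2+y^2-2xy\sin\phi}.
\label{STMx}
\end{multline}
Define the Mellin amplitude
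\[
\Phi(s)=\int_0^\infty x^{1-s}f(x)\,dx ,
\]
which is analytic for $0<{\rm Re}\,s<2$. Subtracting the leading term of Eq.~(\ref{asym}) at $x>1$ continues $\Phi$ to ${\rm Re}\,s>-\delta$, with simple poles at $s=\pm is_0$ only. By the Riemann-Lebesgue lemma, $\Phi\to0$ as $|{\rm Im}\,s|\to\infty$, uniformly in closed substrips.

Multiply Eq.~(\ref{STMx}) by $x^{-s}$, with $0<{\rm Re}\,s<1$, and integrate over $x$ using
\[
\int_0^\infty u^{\pm s-1}\ln\frac{1+u^2+2u\sin\phi}{1+u^2-2u\sin\phi}\,du=\frac{2\pi\sin\phi s}{s\cos(\pi s/2)} .
\]
This gives
\begin{equation}
\Phi(s+1)=-\lambda(s)\Phi(s),
\label{rec}
\end{equation}
which extends to $-\delta<{\rm Re}\,s<1$ by continuation. The limit $x\to0$ of Eq.~(\ref{STMx}) gives
\begin{equation}
f(0)=\frac{2\Phi(1)}{\pi\cos\phi}.
\label{f0}
\end{equation}

\subsection*{Product of Mellin Amplitudes}

Equation~(\ref{rec}) can be solved by an infinite product of Gamma functions, as done for identical bosons in Ref.~\cite{Mora}, where a reflection identity under $s\to1-s$ is also noted. We need only the product
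\[
P(s)=\Phi(s)\Phi(1-s),
\]
which is meromorphic for $-\delta<{\rm Re}\,s<1+\delta$. Because $\lambda$ is even, Eq.~(\ref{rec}) gives, for $|{\rm Re}\,s|<\delta$,
\[
P(s+1)=-\lambda(s)\Phi(s)\Phi(-s)=P(s).
\]
Hence $P$ is a meromorphic function of $z=e^{2\pi is}$. It vanishes as $z\to0$ and $z\to\infty$, and its only singularities are simple poles at $z=e^{\pm2\pi s_0}$. These properties fix it up to a constant:
\begin{equation}
P(s)=P_0\,\frac{\sinh^2\pi s_0}{\sinh^2\pi s_0+\sin^2\pi s}.
\label{P}
\end{equation}

Since $f$ is real, $|\Phi(\frac12+it)|^2=P(\frac12+it)$, so $P_0>0$. A second use of Eq.~(\ref{rec}) gives
\begin{equation}
|\Phi(1+it)|^2=-\lambda(it)P(it)=P_0W(t).
\label{Phi1}
\end{equation}
In particular $W\ge0$, and $W$ is regular at $t=s_0$. At $t=0$, Eqs.~(\ref{f0}) and (\ref{Phi1}) yield
\begin{equation}
f(0)^2=\frac{4|\lambda_0|P_0}{\pi^2\cos^2\phi},\qquad |\lambda_0|=\frac{2\phi}{\sin2\phi}-1,
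\label{f02}
\end{equation}
where $\lambda_0=\lambda(0)$. Parseval's theorem on the line ${\rm Re}\,s=\frac12$, together with
\[
\int_{-\infty}^\infty\frac{dt}{\sinh^2\pi s_0+\cosh^2\pi t}=\frac{4s_0}{\sinh2\pi s_0},
\]
gives
\begin{equation}
\int_pf^2=\frac{1}{2\pi^2\ell^3}\int_0^\infty x^2f^2dx=\frac{P_0\,s_0\tanh\pi s_0}{2\pi^3\ell^3}.
\label{contact}
\end{equation}

\subsection*{Trimer Coupling and Energy}

The squared norm of the threshold trimer is
\[
\mathcal N=\int_p\int_q\Psi^2=2\int_pf(p)\int_q\frac{f(p)+f(q)}{K^2}.
\]
The first term requires $\int_qK^{-2}=m_r^2/(2\pi p\cos\phi)$. For the second term, the angular average of $K^{-2}$ is $4m_r^2/(p^4+q^4+2p^2q^2\cos2\phi)$, and
\[
\int_0^\infty\frac{u^s\,du}{1+2u^2\cos2\phi+u^4}=\frac{\pi\sin[(1-s)\phi]}{2\sin2\phi\,\cos(\pi s/2)}
\]
for $-1<{\rm Re}\,s<3$. On the line $s=1+it$, the two terms combine to
\[
\int_q\frac{p^{s-2}+q^{s-2}}{K^2}=\frac{m_r^2\,\nu(t)}{2\pi\cos\phi}\,p^{s-3}.
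\]
Parseval's theorem on this line and Eq.~(\ref{Phi1}) then give
\begin{align}
\mathcal N&=\frac{m_r^2}{2\pi^3\ell^2\cos\phi}\int_{-\infty}^\infty\frac{dt}{2\pi}\,\nu(t)|\Phi(1+it)|^2\nonumber\\
&=\frac{m_r^2P_0J}{2\pi^4\ell^2\cos\phi}.
\label{norm}
\end{align}
The norm is finite. The trimer therefore remains a state of size $\sim|a|$ at threshold, and its pole keeps a finite residue.

The Schr\"odinger equation says that the interaction $V$ satisfies $V\Psi=-[f(p)+f(q)]$. The matrix element between the normalized trimer and three atoms at rest thus has magnitude $w=2|f(0)|/\sqrt{\mathcal N}$. The pole part of the three-body $T$ matrix is $w^2/(E-E_T)$, and Eqs.~(\ref{f02}) and (\ref{norm}) give
\begin{equation}
w^2=\frac{32\pi^2|\lambda_0|\cos\phi}{J}\,\frac{a^2}{m_r^2}=\frac{8|\lambda_0|\cos\phi}{J}\,g_{BF}^2 .
\label{w}
\end{equation}

To find $E_T$, vary $Af=0$ at fixed $\theta$ and project onto $f$. The variation of $f$ drops out because $A$ is symmetric. From Eq.~(\ref{STM}),
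\[
\langle f|\partial_EA|f\rangle=\frac{\mathcal N}{2},\qquad
\langle f|\partial_{1/a}A|f\rangle=\frac{m_r}{2\pi}\int_pf^2 .
\]
Therefore $dE_T/d(1/a)=-(m_r/\pi\mathcal N)\int_pf^2$. With Eqs.~(\ref{contact}) and (\ref{norm}), to first order in the detuning,
\begin{equation}
E_T=-\frac{s_0\tanh\pi s_0}{J\,m_ra^2}\,\ln\frac{a}{a_-}.
\label{ET}
\end{equation}
Decay into deep dimers makes $\theta$ complex, which amounts to $a_-\to a_-e^{-i\eta/s_0}$ \cite{Braaten,Helfrich}. Dividing by $rE_F$, and using $m_r=m_F\sin\phi$ and $2/r=(1+\sin\phi)/\sin\phi$, we obtain Eqs.~(\ref{eps}) and (\ref{gamma}).

At fixed $\epsilon$, both $\ln(a/a_-)$ and $\eta$ are of order $(k_Fa)^2$, which justifies the linearization. Restoring $a_{BB}$ changes $w$ and the slope of $E_T$ by a relative amount $a_{BB}/a=O(k_F|a|)$, provided that $a_-$ denotes the physical resonance position.

\subsection*{Effective Hamiltonian and Power Counting}

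For $a<0$ there is no shallow dimer. At energies much smaller than $1/m_ra^2$, the degrees of freedom are the bosons $b$, the fermions $c$, and the trimer $d$, a fermion of mass $m_T=2m_B+m_F$. Their free energies are $k^2/2m_B$, $k^2/2m_F$ and $E_T+k^2/2m_T$.

The Hamiltonian is local and conserves $N_b+2N_d$ and $N_c+N_d$. These conservation laws forbid cubic terms. The complete set of quartic terms without gradients is
\begin{multline}
\mathcal H_{\rm int}=\frac{g_{BB}}2\,b^\dagger b^\dagger bb+g_{BF}\,b^\dagger b\,c^\dagger c
+\frac{w}{\sqrt2}\left(d^\dagger c\,bb+{\rm h.c.}\right)\\
+g_{TB}\,d^\dagger d\,b^\dagger b+g_{TF}\,d^\dagger d\,c^\dagger c .
\label{H}
\end{multline}
The two-body couplings are matched to the scattering lengths. The factor $1/\sqrt2$ cancels the Bose factor of the pair, so that trimer exchange reproduces the pole $w^2/(E-E_T)$.

We apply the usual power counting for a dilute gas \cite{Hammer}. The trimer energy is tuned to order $E_F$, and $g_{BB}$ is small. Every other coupling is set by $|a|$, so an operator with $n$ fields and $j$ gradients has a coefficient of order $|a|^{3n/2+j-5}/m_r$. For $g_{TB}$ and $g_{TF}$, this is the assumption that there is no simultaneous four-body resonance.

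In Fermi units each vertex then carries a factor $(k_F|a|)^{3n/2+j-5}$, and renormalized loops add at most logarithms. The couplings $g_{BF}$, $w$, $g_{TB}$ and $g_{TF}$ are of first order, and $g_{BB}$ is of second order. Effective-range and $p$-wave terms begin at third order. The nonresonant three-body coupling, which includes the effect of all other trimers, begins at fourth order. Second-order perturbation theory in Eq.~(\ref{H}) therefore gives the complete leading term of $g_{\rm eff}$.

\subsection*{Mediated Interaction}

We expand about a condensate of density $n_B$, a filled Fermi sea and an empty trimer band. At first order the only term proportional to $n_B^2$ is $g_{BB}n_B^2/2$. At second order, $g_{TB}$ and $g_{TF}$ do not contribute because no trimer is present. Products containing a single $w$ vanish because they change the trimer number. Two $g_{BF}$ vertices joined by a boson line give the polaron energy, which is linear in $n_B$. Exactly two contributions remain.

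The first has two $g_{BF}$ vertices with all boson legs in the condensate. The fermions see the potential $g_{BF}n_B$, which at fixed $E_F$ changes the grand potential density by $-\frac12N_0g_{BF}^2n_B^2$. Here
\[
N_0=\frac{3n_F}{2E_F}=\frac{k_F^3}{4\pi^2E_F}.
\]
This is the RKKY term.

The second has two $w$ vertices. The first vertex annihilates two bosons, and these can only come from the condensate. It converts an occupied fermion state $\mathbf k$ into a trimer with amplitude $wn_B/\sqrt2$, at the energy cost
\[
E_T+\frac{k^2}{2m_T}-\frac{k^2}{2m_F}=E_T-\frac{rk^2}{2m_F}.
\]
Adding the two contributions, we find
\begin{equation}
g_{\rm eff}=g_{BB}-N_0g_{BF}^2-\int_{k<k_F}\frac{w^2}{E_T-rk^2/2m_F-i0}.
\label{sum}
\end{equation}
With $y=k/k_F$, the integral equals $(2/r)N_0w^2L(\epsilon)$. Thus $\xi=1+\beta L$ with $\beta=2w^2/(rg_{BF}^2)$. Inserting Eq.~(\ref{w}) and $|\lambda_0|\cos\phi=\phi/\sin\phi-\cos\phi$ gives Eq.~(\ref{beta}).

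Terms with one more vertex are smaller by $k_F|a|$. They include mean-field shifts of $E_T$, which displace $\epsilon$ by $O(k_F|a|)$, and trimer-hole rescattering, which is of order $k_F|a|L^2$. The error in Eq.~(\ref{main}) is therefore not uniform at the branch points $\epsilon=0$ and $1$. The value $1-\beta$ is that of the cusp, where $L$ is continuous. We do not determine the height of the logarithmic peak.

The expansion in $n_B$ requires $|g_{BF}|n_B$ and $wn_B$ to be small compared with the distance of $E_T$ from the interval $[0,rE_F]$. When that distance is of order $E_F$, the condition is $n_B|a|\ll k_F^2$, which allows $n_B\gg n_F$. Inside the interval, Eq.~(\ref{sum}) describes the scattering of dilute bosons and their initial loss, before the resonant fermions are depleted. For $E_T<E_F$ the state without trimers is metastable, and must be prepared by a rapid sweep.

\subsection*{Comparison with Known Limits}

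For $|\epsilon|\gg1$, the last term in Eq.~(\ref{sum}) becomes
\[
-\frac{n_Fw^2}{E_T}=\frac{32\pi^2(\phi-\sin\phi\cos\phi)\coth\pi s_0}{m_F\sin^2\phi\,[s_0\ln(a/a_-)+i\eta]}\,n_Fa^4 ,
\]
in which $J$ has cancelled. The number of loss events per unit volume and time is $-n_B^2\,{\rm Im}\,g_{\rm eff}$. For a thermal gas, Ref.~\cite{Helfrich} gives the rate $\alpha n_Fn_B^2$ with
\[
\alpha=\frac{32\pi^2(\phi-\sin\phi\cos\phi)\coth\pi s_0\,\sinh2\eta\;a^4}{m_F\sin^2\phi\,\{\sin^2[s_0\ln(a/a_-)]+\sinh^2\eta\}} .
\]
Near resonance our rate is $\frac12\alpha n_Fn_B^2$, as required for condensed bosons.

The integral $J$ can be checked separately for $m_B\gg m_F$, where the vacuum trimer is semiclassical. Two bosons at distance $R$ feel the potential $U=-\kappa^2/2m_F$, with $R=|a|(e^{-u}-u)$ and $u=\kappa R$. At zero energy, the semiclassical slope $dE_T/d\ln|a|$ is the average of $\partial U/\partial\ln|a|$ with weight $dR/\kappa$. This average is
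\[
-\frac{u_0}{m_Fa^2}\left[\int^{u_0}du\,(1+e^{-u})\,\frac{e^{-u}-u}{u}\right]^{-1},
\]
where $e^{-u_0}=u_0$. In the same limit, with $u=t\cos\phi$, Eqs.~(\ref{nu}) and (\ref{W}) give $\nu\to1+e^{-u}$ and $W\to(e^{-u}-u)/u$ for $u<u_0=s_0\cos\phi$. Equation~(\ref{ET}) thus reproduces the semiclassical slope, and it cuts off the logarithmic divergence of the integral at $u\sim\cos\phi$.

\subsection*{Values of the Constants}

The function $\nu W$ is even, decays exponentially, and is analytic for $|{\rm Im}\,t|<1$. The trapezoidal rule with step $\frac12$ then has an error of order $e^{-4\pi}$, so $J$ can be evaluated by hand. For Li-Cs, $\phi=1.2754$ and $s_0=1.983$. For K-Rb, $\phi=0.7546$ and $s_0=0.653$. The values of $\nu W$ are
\begin{center}
\begin{tabular}{c|ccccccc}
$t$&0&0.5&1&1.5&2&2.5&3\\ \hline
Li-Cs&6.619&4.910&2.388&0.856&0.183&0.019&0.001\\
K-Rb&0.871&0.436&0.064&0.004&0.000&0.000&0.000
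\end{tabular}
\end{center}
They give $J\approx5.83$ and $J\approx0.47$, respectively, and hence the values of $\beta$ and $\gamma$ quoted in the text.

One neglected effect, the breakup of the trimer into three atoms, indicates how dilute the gas must be. Its half-width at energy $E$ is $\pi w^2\rho(E)$, where
\[
\rho(E)=\int_p\int_q\delta(E-K)=\frac{m_r^3E^2}{16\pi^3\cos^3\phi}.
\]
At $E=rE_F$, the ratio of this half-width to $E$ is $|\lambda_0|\,r\sin\phi\,(k_Fa)^2/(J\cos^2\phi)$. For Li-Cs this is $6.8(k_Fa)^2$, which is small for $k_F|a|\lesssim0.1$.

\end{document}
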